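\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\dK}{\mathrm K}
\newcommand{\ee}{\mathbf e}
\newcommand{\el}{\mathbf l}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{Sharp Asymptotics of Maximal Delay of Stability Loss for Dynamical Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slow passage through a Poincar\'e--Andronov--Hopf bifurcation in an analytic slow--fast system with any number of fast and slow variables, when the maximal delay is governed by a generic saddle-node point in complex slow time. Neishtadt has shown that phase points attracted early enough escape within slow time $O(\eps|\ln\eps|)$ of the buffer point. We prove that the escape time has no logarithmic term, and we compute its term of order $\eps$ and the limiting trajectory of escape. The formula holds for every entry time before the bifurcation and for every initial point in the basin of attraction. The amplitude of escape is a sum of two explicit terms, one created at the complex singularity and one inherited from the initial point. Delay beyond the buffer point is possible only when this sum vanishes in the limit. An example shows that the condition on the remaining eigenvalues cannot be dropped.
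\end{abstract}

\section{Introduction}

When a parameter of an analytic system drifts slowly through a Poincar\'e--Andronov--Hopf bifurcation, oscillations appear only long after the equilibrium has become unstable. The general setting is the slow--fast system
\begin{equation}\label{sys}
\frac{dx}{dt}=f(x,\kappa,\eps),\qquad \frac{d\kappa}{dt}=\eps g(x,\kappa,\eps),\qquad x\in\mathbb R^n,\ \kappa\in\mathbb R^m .
\end{equation}
Freezing $\kappa$ and setting $\eps=0$ gives the {\it fast system}. A {\it slow solution} is a curve $(X(\tau),\dK(\tau))$, parametrised by the slow time $\tau=\eps t$, with
$$f(X,\dK,0)=0,\qquad d\dK/d\tau=g(X,\dK,0).$$
Suppose that the equilibrium $X(\tau)$ loses stability at $\tau=\tau_*$. A phase point attracted to it at a moment $\tau_0<\tau_*$ typically escapes near a moment $\Pi(\tau_0)>\tau_*$. Earlier entry gives later escape until $\tau_0$ reaches a threshold $\tau_*^-$. For $\tau_0<\tau_*^-$ the escape takes place near one and the same moment $\tau_*^+$, the {\it buffer point}.

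\medskip
The first example is due to Shishkova \cite{sh}. Neishtadt \cite{n87,n88} proved that the delay occurs in general analytic systems and found $\Pi$ away from singularities in complex time. F.~and M.~Diener \cite{dien} related the buffer point to an exponentially small gap between two distinguished solutions, and Callot \cite{C} developed continuation along paths that descend the relief of a complex phase. Shishkova's equation and related models are studied further in \cite{hayes,ekkv}. The competition between the initial condition and the buffer point is analysed for the Ginzburg--Landau equation in \cite{gkv}. See \cite{NT} for a survey.

\medskip
In Shishkova's example the equilibrium is analytic at the complex point $\tau_c$ where an eigenvalue vanishes. Generically it has a square-root branch point there. This case was considered in \cite{n95} and treated in general in \cite{n26}, the work closest to ours. Theorem~1 of \cite{n26} says that if $\tau_0<\tau_*^--C\eps|\ln\eps|$ and the initial point is close to the equilibrium, then the escape occurs at $\tau_*^++O(\eps|\ln\eps|)$.

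\medskip
We improve this theorem in three respects. First, the escape occurs at $\tau_*^++O(\eps)$, and it is enough that $\tau_0\le\tau_*^-$ (Theorem~\ref{t1}). Second, we find the term of order $\eps$ and the limiting trajectory of escape, for all $\tau_0<\tau_*$ and all initial points in the basin of attraction (Theorem~\ref{t2} and Corollary~\ref{c1}). Third, we describe the transition at $\tau_0=\tau_*^-+O(\eps)$, which shows that the entry threshold is sharp up to $O(\eps)$ (Corollary~\ref{c2}).

The logarithm disappears for the following reason. The deviation created at $\tau_c$ has size $\eps^{1/3}$, as found in \cite{n26}. Along the Stokes line it then grows in proportion to the eigenvalue that vanishes at $\tau_c$. It therefore reaches the real axis with size of order~$1$.

\medskip
The complex phase and the reduction to a Riccati equation near $\tau_c$ come from \cite{n88,C,n95,n26}. Comparing two solutions by means of an inner equation and a linear equation for their difference is standard in the theory of exponentially small splitting; see, e.g., \cite{bs}. We apply this scheme in domains whose boundaries are tilted with respect to the Stokes lines, by two very different angles. The solutions then stay close to the slow one, so that no nonlinear normal form is needed. The difference between the angles keeps weakly damped modes under control. The proof does not use the results of \cite{n26}.

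\section{Formulation of conditions}

From now on solutions are functions of $\tau$, and a prime means $d/d\tau$. The functions $f,g$ are real-analytic in $(x,\kappa)$, and their complex extensions are smooth in $\eps$. Fix a slow solution on an open real interval $I$. Derivatives of $f,g$ written without arguments are taken at $(X(\tau),\dK(\tau),0)$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A(\tau)=f_x$.

\medskip
{\bf A.} For $\tau<\tau_*$ all eigenvalues have negative real parts. For $\tau\ge\tau_*$ we have $\lambda_2=\bar\lambda_1$, $\im\lambda_1<0$, and $\re\lambda_j<0$ for $j\ge3$. Moreover, $\re\lambda_1>0$ for $\tau>\tau_*$.

\medskip
Put $\Psi(\tau)=\int_{\tau_*}^\tau\lambda_1\,d\tau$.

\medskip
{\bf B.} There are a simple arc $\Gamma_*$ in the upper half-plane, with endpoints $\tau_*^-<\tau_*<\tau_*^+$ in $I$, and a non-real point $\tau_c\in\Gamma_*$ with the following properties. Let $\Omega$ be the closed domain bounded by $\Gamma_*$ and its mirror image. The slow solution extends continuously to $\Omega$ and is analytic at all points of $\Omega$ except $\tau_c,\bar\tau_c$. The functions $f,g$ are analytic near its points. The eigenvalues $\lambda_1,\lambda_2$ remain simple in $\Omega$. The only zeros of eigenvalues are $\lambda_1(\tau_c)=\lambda_2(\bar\tau_c)=0$. Finally, $\re\Psi$ is constant on $\Gamma_*$.

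\medskip
The next two conditions are imposed, with some $c>0$, for $\tau\in\Omega\setminus\{\tau_c\}$, $\im\tau\ge0$.

\medskip
{\bf C.} $\im(\lambda_j\bar\lambda_1)\le-c|\lambda_1|$ for $j\ge3$.

\medskip
{\bf D.} $\bigl|\lambda_1/|\lambda_1|-\lambda_2/|\lambda_2|\bigr|\ge c$.

\medskip
Let the column $\ee(\tau)$ and the row $\el(\tau)$ be right and left eigenvectors of $A$ for $\lambda_1$, normalised by $\el\ee=1$ and $\el\ee'=0$. The condition of general position is

\medskip
{\bf E.} At $\tau=\tau_c$ the numbers $a=\frac12\el f_{xx}(\ee,\ee)$ and $b=\el f_\kappa g$ are nonzero.

\medskip
{\bf Remark.} These conditions follow from those of \cite{n26}. Condition C says that the modes $j\ge3$ decay along the curves $\re\Psi={\rm const}$; this is condition 5) there. Condition 6) there gives $\im\lambda_1\le-c|\lambda_1|$ and $\im\lambda_2\ge c|\lambda_2|$, and so implies D. A relaxation of 6) of this kind is suggested in a remark in \cite{n26}. Condition E consists of the conditions F and G there. We do not need the auxiliary non-resonance condition H.

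\medskip
For $\tau_*^-<\tau_0<\tau_*$ define $\Pi(\tau_0)>\tau_*$ by $\re\Psi(\Pi(\tau_0))=\re\Psi(\tau_0)$. For $\tau_0\le\tau_*^-$ put $\Pi(\tau_0)=\tau_*^+$. We also write
$$P(\tau)=\Psi(\tau)-\Psi(\tau_c).$$
Throughout, A--E are assumed and $\eps>0$ is small. The letters $C,c$ denote positive constants that do not depend on $\eps$ and $\tau$.

\section{Time of stability loss delay}

Let $x(\tau),\kappa(\tau)$ be the solution of (\ref{sys}) with $x(\tau_0)=x_0$, $\kappa(\tau_0)=\dK(\tau_0)$.

\begin{theo}\label{t1}
Let $\tau_0\le\tau_*^-$ belong to a fixed compact subset of $I$. There is $C$ such that, if $|x_0-X(\tau_0)|\le C^{-1}$, then

a) for $\tau_0+C\eps|\ln\eps|\le\tau\le\tau_*^+-C\eps$,
$$|\kappa-\dK|\le C\eps,\qquad |x-X|\le C\bigl(\eps+e^{-(\tau_*^+-\tau)/(C\eps)}\bigr);$$

b) there is $\tau_d$ with $|\tau_d-\tau_*^+|\le C\eps$ and $|x(\tau_d)-X(\tau_d)|\ge C^{-1}$.
\end{theo}

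For the precise result, let $\eps\to0$ along any sequence, and let $(\tau_0,x_0)$, which may depend on $\eps$, tend to $(\hat\tau,\hat x)$. Assume that $\hat\tau\in I$, $\hat\tau<\tau_*$, and that $\hat x$ is attracted to $X(\hat\tau)$ by the flow $\varphi^t$ of the fast system with $\kappa=\dK(\hat\tau)$. We need three objects, whose existence is part of Lemmas~\ref{l_loc} and~\ref{l_fast}.

\medskip
{\it The amplitude $U$.} Define the first correction $(X_1,\dK_1)$ to the slow solution by
\begin{gather}
X'=AX_1+f_\kappa\dK_1+f_\eps,\qquad \dK_1'=g_xX_1+g_\kappa\dK_1+g_\eps,\label{first}\\
\dK_1(\hat\tau)=\int_0^\infty\bigl[g(\varphi^t\hat x,\dK(\hat\tau),0)-g(X(\hat\tau),\dK(\hat\tau),0)\bigr]dt.\label{K1}
\end{gather}
Let $A_1=f_{xx}X_1+f_{x\kappa}\dK_1+f_{x\eps}$ be the corresponding correction to $A$. Put
\begin{equation}\label{U}
\nu=\el A_1\ee+\frac{\el f_\kappa g_x\ee}{\lambda_1},\qquad
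U(\tau)=\lambda_1(\tau)\exp\int_{\tau_c}^{\tau}\Bigl(\nu-\frac{\lambda_1'}{\lambda_1}\Bigr)d\tau .
\end{equation}

{\it The coordinate $\zeta$ of the initial point.} If $\hat\tau\ge\tau_*^-$, let $\zeta$ be the analytic function on the basin of $X(\hat\tau)$ such that, with $\lambda_1,\el,X$ taken at $\hat\tau$,
$$\zeta(\varphi^tx)=e^{\lambda_1t}\zeta(x),\qquad \zeta(x)=\el(x-X)+O(|x-X|^2).$$

{\it The trajectories of escape.} For $Z_0\in\mathbb C$ let $x_{Z_0}(T)$ be the solution of the fast system at $\tau=\Pi(\hat\tau)$ such that, with $\lambda_1,\ee,X$ taken at $\Pi(\hat\tau)$,
\begin{equation}\label{xZ}
x_{Z_0}(T)=X+2\re\bigl(Z_0e^{\lambda_1T}\ee\bigr)+O\bigl(e^{2T\re\lambda_1}\bigr),\qquad T\to-\infty .
\end{equation}

Finally, put $\tau_e=\Pi(\tau_0)$, $\mu(\tau)=\exp\bigl(\re[\Psi(\tau)-\Psi(\tau_e)]/\eps\bigr)$, and
\begin{equation}\label{Z}
Z(\tau)=U(\tau)\,e^{P(\tau)/\eps}\Bigl[-\frac ia+\frac{\zeta(\hat x)}{U(\hat\tau)}\,e^{-P(\tau_0)/\eps}\Bigr].
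\end{equation}
The second term in the bracket is omitted if $\hat\tau<\tau_*^-$. Each term of $Z$ is $O(\mu)$ for real $\tau\ge\tau_*$.

\begin{theo}\label{t2}
a) For $\tau_0+C\eps|\ln\eps|\le\tau\le\tau_e-C\eps$ we have $\kappa=\dK+O(\eps)$. On the same interval $x=X+O(\eps)$ if $\tau\le\tau_*$, while for $\tau\ge\tau_*$, uniformly in $\tau$,
\begin{equation}\label{main}
x=X+2\re(Z\ee)+O(\eps+\mu^2)+o(1)\,\mu .
\end{equation}

b) If $Z(\tau_e)\to Z_0$, then $x(\tau_e+\eps T)\to x_{Z_0}(T)$ locally uniformly on the interval of existence of $x_{Z_0}$.
\end{theo}

Since $Z(\tau_e)$ is bounded, part b) describes the limits along all subsequences.

\begin{cor}\label{c1}
Suppose that $|Z(\tau_e)|$ is bounded away from $0$. Let $\varrho\le c$ and $\eps/\varrho\to0$. The first moment $\tau_d>\tau_*$ at which $|\el(x-X)|=\varrho$ is
$$\tau_d=\tau_e+\frac{\eps}{\re\lambda_1(\tau_e)}\Bigl(\ln\frac{\varrho}{|Z(\tau_e)|}+O(\varrho)+o(1)\Bigr).$$
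In particular, if $(\tau_*^--\tau_0)/\eps\to+\infty$, then for every $\hat x$ in the basin
\begin{equation}\label{exit}
\tau_d=\tau_*^++\frac{\eps}{\re\lambda_1(\tau_*^+)}\Bigl(\ln\frac{|a|\varrho}{|U(\tau_*^+)|}+O(\varrho)+o(1)\Bigr).
\end{equation}
\end{cor}

Thus the error $O(\eps)$ in Theorem~\ref{t1} is optimal. The entry threshold is optimal in the following sense.

\begin{cor}\label{c2}
For every $\varrho>0$ there is $T_0$ with the following property. For $\tau_0=\tau_*^-+\eps T_0$ one can choose $x_0$ with $|x_0-X(\tau_0)|\le\varrho$ so that, for every $T$, $x-X\to0$ uniformly on $[\tau_*,\tau_*^++\eps T]$.
\end{cor}

{\bf Example.} Take the model equation of \cite{n26},
\begin{equation}\label{model}
\eps z'=z^2+1+i\tau,\qquad z\in\mathbb C=\mathbb R^2,\quad\kappa=\tau .
\end{equation}
Here $X=-i\sqrt{1+i\tau}$, $\lambda_1=2X$, $\tau_*=0$, $\tau_c=i$ and $\tau_*^\pm=\pm\sqrt3$. The domain $\Omega$ is a rhombus. Taking the coordinate $z$ as $\el$, we get $a=1$ and $U=\lambda_1$. So (\ref{exit}) becomes
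$$\tau_d=\sqrt3+\frac{\eps}{\sqrt2}\Bigl(\ln\frac{\varrho}{2\sqrt2}+O(\varrho)+o(1)\Bigr).$$

{\bf Remark.} The Appendix shows that Theorem~\ref{t1} is false without condition C. We do not know whether D can be dropped, and we claim no rate for the terms $o(1)$.

\section{Auxiliary constructions}

\subsection{The slow solution in complex time}

Put $r=\min(|\lambda_1|,|\lambda_2|)$, $L=-A^{-1}f_\kappa$ and $G=g_\kappa+g_xL$. Write $P=h-iy$ with real $h,y$. Since $\im\lambda_1<0$ on the real axis, $y$ increases along it. Near $[\tau_*^-,\tau_*^+]$ the real axis is therefore a graph $h=H(y)$. The derivative of $H$ has the sign of $\tau-\tau_*$, and $H$ vanishes at $y_\pm=y(\tau_*^\pm)$.

For a function $\chi(y)$, denote by $\cD[\chi]$ the closed domain, symmetric about the real axis, whose upper half is
$$H(y)\le h\le\chi(y).$$

\begin{lem}\label{l_loc}
a) Near $\tau_c$ the functions $X,\dK$ are analytic in $\lambda_1$, and
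\begin{equation}\label{puis}
\lambda_1^2=-4ab(\tau-\tau_c)\bigl(1+O(\lambda_1)\bigr),\qquad X=X(\tau_c)+\frac{\lambda_1}{2a}\ee(\tau_c)+O(\lambda_1^2).
\end{equation}

b) The functions $h,y$ are coordinates on the upper half of $\Omega$, with $\Omega=\cD[0]$ and $y_-<0<y_+$. For small $\theta_1>0$ these coordinates, the slow solution, and conditions C, D extend to $\Omega_1=\cD[\theta_1|y|]$. In the upper half of $\Omega_1$ we have $r\asymp|P|^{1/3}$ and $|d\tau|\asymp|dP|/r$.

c) In $\Omega_1$ there is a matrix $Q$, analytic except at $\tau_c,\bar\tau_c$, with $Q^{-1}AQ={\rm diag}(\lambda_1,\lambda_2,B)$. Its first column is $\ee$. For real $\tau$ its second column is $\bar\ee$ and the other columns are real. We have $Q^{\pm1}=O(1)$ and $Q',B',L,G=O(r^{-1})$.

d) Let $(X_1,\dK_1)$ be a real solution of (\ref{first}) with bounded initial value. Then $\dK_1=O(\ln(2+1/r))$ and $X_1,\nu=O(r^{-2})$. The integral in (\ref{U}) converges and depends continuously on the initial value. In the upper half of $\Omega_1$ we have $|U|\asymp r$.
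\end{lem}

\begin{lem}\label{l_fast}
The function $\zeta$ and the solutions $x_{Z_0}$ exist and are unique. The function $\zeta$ also exists for $\hat\tau$ slightly smaller than $\tau_*^-$.
\end{lem}

\subsection{Some domains in the plane of the slow time}\label{s_dom}

Fix $\tau_m'$ and $\tau_m$ with $\max(\hat\tau,\tau_*^-)<\tau_m'<\tau_m<\tau_*$. Put $y_m=y(\tau_m)$ and $c_1=y_m-y(\tau_m')$. Let $l_y$ be the length of the range of $y$ in $\Omega_1$. For a real moment $\tau_s\in[\tau_*^--\delta,\tau_m']$ with coordinates $h_s,y_s$, define
\begin{gather*}
D^-=\cD[-R_0\eps-\theta'y],\qquad D^+=\cD[-R_0\eps+\theta y],\qquad D=D^-\cap D^+,\\
D_s=\cD[h_s-\theta'(y-y_s)].
\end{gather*}
The real points of the boundary of a domain are its {\it vertices}. Let $\alpha<\beta$ be the vertices of $D$. Thus $\alpha$ is the left vertex of $D^+$ and $\beta$ is the right vertex of $D^-$. Let $\tau_s<\beta_s$ be the vertices of $D_s$.

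The constants are chosen in the following order. First, $\theta$ and $\gamma$ are small, as required by Lemma~\ref{l_lin} below. We also require $\alpha<\tau_m$, $y(\alpha)<y_-/2$, and $dH/dy\le-\gamma$ for $y\le y_m$. Next, $\theta'>0$ satisfies
\begin{equation}\label{tilt}
\theta'l_y<\min\bigl(\gamma c_1,\ \theta|y_-|/2\bigr).
\end{equation}
Then $\delta>0$ is so small that $h_s+\theta'y_s\le-c$ and $h_s\le\theta'c_1/2$ for all the moments $\tau_s$ considered. This is possible since $H+\theta'y$ decreases for $y\le y_m$ and is negative at $y_-$. Finally, $R_0$ is large.

Each of the four domains meets the real axis in one segment, which contains $\tau_m$ and $\tau_*$. For $D^\pm$ this holds because $\theta,\theta'$ are small. For $D_s$ it holds because on the real axis $h-h_s\le-\gamma(y-y_s)$ on $[\tau_s,\tau_m]$, and $h-h_s\le-\gamma c_1$ on $[\tau_m,\tau_*]$. The domain $D^+$ contains a fixed neighbourhood of $\tau_*^+$. In $D^\pm$ we have $r^3\ge cR_0\eps$. We also have $D_s\subset D^-$, $r\ge c$ in $D_s$, and
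\begin{equation}\label{vert}
\tau_*+c\le\beta_s\le\beta-c,\qquad h(\beta_s)\le\min(h_s,0)-c,\qquad h(\alpha)<h(\beta_s)-h_s .
\end{equation}
The last inequality follows from $h(\alpha)\le-\theta|y_-|/2$ and (\ref{tilt}). It is the reason for using two different tilts.

\subsection{Riccati equation}

\begin{lem}\label{l_ric}
Let $v^\pm$ solve $dv/ds=v^2-s$, and let $v^\pm=-\sqrt s+O(1/|s|)$ as $s\to\infty$ along a ray with $\pi/3<\pm\arg s<\pi$. Then $v^\pm$ are unique, and
$$v^--v^+=2i\sqrt s\,e^{-\frac43s^{3/2}}\bigl(1+O(s^{-3/2})\bigr),\qquad s\to+\infty .$$
\end{lem}

\section{Transformations of variables}

In this section and the next, $(X_1,\dK_1)$ is any real solution of (\ref{first}) with bounded initial value; it may depend on $\eps$. We use variables $V=(z,w,\eta,k)\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}\times\mathbb C^m$ and the norm
$$\|V\|=|z|+|w|+|\eta|+|k|/r .$$
A function $V(\tau)$ is {\it symmetric} if $w(\bar\tau)=\overline{z(\tau)}$, $\eta(\bar\tau)=\overline{\eta(\tau)}$ and $k(\bar\tau)=\overline{k(\tau)}$. Put $\tilde\nu(\tau)=\overline{\nu(\bar\tau)}$.

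\begin{lem}\label{l_tr}
For $\tau\in\Omega_1$ with $\eps r^{-3}\le c$ there is a substitution
\begin{equation}\label{subst}
\begin{gathered}
x=X+\eps X_1+Q\xi+Lk,\qquad \kappa=\dK+\eps\dK_1+k,\\
\xi=(z,w,\eta)^T+O(\eps r^{-3})\|V\|,
\end{gathered}
\end{equation}
where $\xi$ is linear in $V$ and analytic in $\tau$, with the following properties. Real solutions correspond to symmetric $V$. For $\|V\|\le c$, system (\ref{sys}) becomes
\begin{equation}\label{L}
\begin{aligned}
\eps z'&=(\lambda_1+\eps\nu)z+F_z,&\qquad \eps w'&=(\lambda_2+\eps\tilde\nu)w+F_w,\\
\eps\eta'&=B\eta+F_\eta,& k'&=Gk+g_xQ\,(z,w,\eta)^T+F_k,
\end{aligned}
\end{equation}
with $F=\cR(V,\tau)$. Here $\cR$ is analytic, preserves symmetry, and $\cR(0,\tau)=O(\eps^2r^{-4})$. Moreover,
\begin{equation}\label{lip}
\begin{aligned}
|\cR_{z,w}(V)-\cR_{z,w}(\tilde V)|&\le C\bigl(\eps^2r^{-5}+\|V\|+\|\tilde V\|\bigr)\|V-\tilde V\|,\\
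|\cR_{\eta,k}(V)-\cR_{\eta,k}(\tilde V)|&\le C\bigl(\eps r^{-3}+\|V\|+\|\tilde V\|\bigr)\|V-\tilde V\|.
\end{aligned}
\end{equation}
\end{lem}

By symmetry it is enough to make estimates for $\im\tau\ge0$, and we always do so. Put $\cE=Ue^{P/\eps}$, so that $|\cE|\asymp re^{h/\eps}$. The first equation in (\ref{L}) is equivalent to
\begin{equation}\label{voc}
\frac{z(\tau)}{\cE(\tau)}=\frac{z(\tau_1)}{\cE(\tau_1)}+\frac1\eps\int_{\tau_1}^\tau\frac{F_z}{\cE}\,d\sigma .
\end{equation}

\section{Lemmas about continuation of solutions}

We use three weights:
\begin{align*}
M_1&=\eps^2r^{-5}&&\text{in }D^\pm,\\
M_2&=re^{h/\eps}+r^{-1}e^{h(\alpha)/\eps}&&\text{in }D,\\
M_3&=e^{(h-h_s)/\eps}+e^{-\gamma(\min(y,y_m)-y_s)/\eps}&&\text{in }D_s.
\end{align*}
The second terms in $M_2,M_3$ allow for slow decay of $\eta$ along the real axis. By (\ref{tilt}), each term of $M_3$ is at most $e^{-\theta'(y-y_s)/\eps}$, and the first term equals this on the upper boundary of $D_s$. Let $[u]_M$ be the supremum of $|u|/M$ over the upper half of the domain. For $u=V$ we use $\|V\|$ in place of $|u|$.

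\begin{lem}\label{l_lin}
Let $\theta,\gamma$ be small, and let $M$ be one of these weights on its domain, with left vertex $\tau_l$. For any symmetric analytic $F$, a symmetric solution of (\ref{L}) with $k(\tau_m)=0$ satisfies
$$[V]_M\le C\bigl([z]_M+|\eta(\tau_l)|/M(\tau_l)+[F_w]_M+[F_\eta]_M+[F_k]_M\bigr),$$
where $C$ does not depend on $R_0\ge1$.
\end{lem}

\begin{lem}\label{l_pm}
For large $R_0$, system (\ref{sys}) has symmetric analytic solutions $V^\pm$ in $D^\pm$ such that
$$\|V^\pm\|\le C\eps^2r^{-5},\quad |k^\pm|\le C\eps^2r^{-3},\quad k^\pm(\tau_m)=0,\quad \eta^+(\alpha)=\eta^-(\alpha).$$
\end{lem}

\begin{lem}\label{l_split}
For large $R_0$ we have $\|V^--V^+\|\le CM_2$ in $D$. For real $\tau\in[\alpha+c,\beta-c]$, uniformly,
$$z^--z^+=-\frac ia\,\cE+o(1)M_2 .$$
\end{lem}

\begin{lem}\label{l_init}
Let $\tau_s\to\hat\tau_s$, and let $\varrho>0$ be small enough. Consider a real solution $V$ such that $|x-X|\le\varrho$ and $\kappa-\dK=O(\eps)$ on $[\tau_s,\tau_m]$. Suppose that $k(\tau_m)=0$ and $x(\tau_s)\to x_s$. Then $V$ continues analytically into $D_s$, $\|V-V^-\|\le CM_3$ there, and
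$$z(\beta_s)-z^-(\beta_s)=\bigl(\zeta(x_s)+o(1)\bigr)\,\cE(\beta_s)/\cE(\tau_s),$$
where $\zeta$ is constructed at $\hat\tau_s$.
\end{lem}

\section{Proofs of the theorems}

\subsection{Initial part of motion}

We use the Tikhonov--Vasil'eva theorem \cite{vb} in the following form. Let $(\tau_0,x_0)$ range over a compact set on which $\tau_0<\tau_m$ and $x_0$ is attracted to $X(\tau_0)$. Define $\varphi^t$ and $\dK_1$ with $(\tau_0,x_0)$ in place of $(\hat\tau,\hat x)$. Then, uniformly for $\tau=\tau_0+\eps t\in[\tau_0,\tau_m]$,
\begin{equation}\label{TV}
\begin{aligned}
x&=X(\tau)+\bigl(\varphi^tx_0-X(\tau_0)\bigr)+O(\eps),\qquad \varphi^tx_0-X(\tau_0)=O(e^{-ct}),\\
\kappa&=\dK(\tau)+\eps\dK_1(\tau)+O(\eps e^{-ct}+\eps^2).
\end{aligned}
\end{equation}
This proves Theorem~\ref{t2}a) for $\tau\le\tau_m$.

In (\ref{subst}) we take the solution of (\ref{first}) with $\dK_1(\tau_m)=(\kappa(\tau_m)-\dK(\tau_m))/\eps$. Then $k(\tau_m)=0$ for the solution under study. By (\ref{TV}), this $\dK_1$ converges to the one defined by (\ref{K1}). The two corresponding functions $U$ differ by a factor $1+o(1)$, which does not affect (\ref{main}).

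We now choose $\tau_s$. If $\hat\tau<\tau_*^-$, take a fixed $\tau_s$ between $\max(\hat\tau,\tau_*^--\delta)$ and $\tau_*^-$. Then $x_s=X(\tau_s)$ and $\zeta(x_s)=0$. If $\hat\tau\ge\tau_*^-$, take $\tau_s=\tau_0+\eps T_1$ with a large fixed $T_1$. Then $x_s=\varphi^{T_1}\hat x$ and
$$\frac{\zeta(x_s)}{\cE(\tau_s)}=\frac{\zeta(\hat x)+o(1)}{U(\hat\tau)}\,e^{-P(\tau_0)/\eps}.$$
In both cases Lemma~\ref{l_init} applies, by (\ref{TV}), and $h(\tau_e)=\min(h_s,0)+O(\eps)$.

\subsection{Principal part of motion}

On $[\tau_m,\beta_s]$ the weight $M_3$ is exponentially small. By (\ref{vert}), $\mu$ and $Z$ are exponentially small on $[\tau_*,\beta_s]$. So Lemmas~\ref{l_pm} and~\ref{l_init} give Theorem~\ref{t2}a) for $\tau\le\beta_s$.

Put $\Delta=V-V^+$, with components $\Delta_z,\Delta_w,\Delta_\eta,\Delta_k$. Since $\mu=e^{(h-h(\tau_e))/\eps}$, inequalities (\ref{vert}) give $M_2(\beta_s)+M_3(\beta_s)\le C\mu(\beta_s)$. Adding the conclusions of Lemmas~\ref{l_split} and~\ref{l_init}, we obtain
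\begin{equation}\label{hand}
\|\Delta(\beta_s)\|\le C\mu(\beta_s),\qquad \Delta_z(\beta_s)=Z(\beta_s)+o(1)\mu(\beta_s).
\end{equation}

\subsection{Final part of motion}

For real $\tau\ge\beta_s$ we have $\re\lambda_1\ge c$. Hence $\int_{\beta_s}^\tau\mu^j\,d\sigma\le C\eps\mu^j(\tau)$ for $j=1,2$. Also, solutions of $\eps\eta'=B\eta$ decay at a rate $c/\eps$. The function $\Delta$ solves (\ref{L}) with $F=\cR(V)-\cR(V^+)$, and $\Delta_w=\bar\Delta_z$.

Suppose that $\|\Delta\|\le C_*\mu$ on $[\beta_s,\tau]$. Then (\ref{lip}), (\ref{voc}) and (\ref{hand}) give
\begin{align*}
|\Delta_z-\Delta_z(\beta_s)\cE/\cE(\beta_s)|&\le C'(\eps+\mu)\mu,\\
|\Delta_\eta|&\le C\mu(\beta_s)+C'(\eps+\mu)\mu,\\
|\Delta_k|&\le C\mu(\beta_s)+C'\eps\mu,
\end{align*}
where only $C'$ depends on $C_*$. Take $C_*$ large. These estimates improve the assumed bound while $\mu$ is less than a small constant. Hence they hold for $\tau\le\tau_e-C\eps$. Now $Z/\cE$ is constant up to the change of $U$ mentioned above, and $\mu(\beta_s)$ is exponentially small. Substitution into (\ref{subst}) gives (\ref{main}) and $\kappa=\dK+O(\eps)$. This proves part a).

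For fixed $T$ we have $\mu(\tau_e+\eps T)\to e^{T\re\lambda_1}$ and $Z(\tau_e+\eps T)\to Z_0e^{\lambda_1T}$, with $\lambda_1$ taken at $\Pi(\hat\tau)$. By part a), the functions $x(\tau_e+\eps T)$ form a precompact family on compact subsets of $T\le-C$. Every limit solves the fast system at $\Pi(\hat\tau)$ and satisfies (\ref{xZ}), so it equals $x_{Z_0}$. Continuous dependence on initial data and parameters extends the convergence to larger $T$. This proves Theorem~\ref{t2}. \eop

\subsection{Consequences}

\pf{Theorem \ref{t1}}
Choose the neighbourhoods of the points $X(\tau_0)$ so small that their closures lie in the basins of attraction. Require also that $|\zeta(\hat x)/U(\tau_*^-)|\le1/(2|a|)$ when $\hat\tau=\tau_*^-$. Since $\re P(\tau_0)\ge0$, we then have $|Z(\tau_*^+)|\ge|U(\tau_*^+)|/(2|a|)$.

Suppose that no constant $C$ works for all small $\eps$. Take violating data for $C=j$ and $\eps\le1/j$, $j\to\infty$. Pass to a subsequence on which $(\tau_0,x_0)$ and $Z(\tau_*^+)$ converge. A violation of a) contradicts Theorem~\ref{t2}a), because $\mu\le e^{-c(\tau_*^+-\tau)/\eps}$ on $[\tau_*,\tau_*^+]$. A violation of b) contradicts Theorem~\ref{t2}b), because $Z_0\ne0$. \eop

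\pf{Corollary \ref{c1}}
We have $\el\bar\ee=0$ and $|Z|\asymp\mu$. So (\ref{main}) gives
$$\el(x-X)=Z\bigl(1+O(\mu)+o(1)\bigr)+O(\eps).$$
Thus $\tau_d$ exists, $\mu(\tau_d)\asymp\varrho$, and $\tau_e-\tau_d=O(\eps|\ln\eps|)$. On such an interval
$$\ln|Z(\tau)|=\ln|Z(\tau_e)|+\re\lambda_1(\tau_e)(\tau-\tau_e)/\eps+o(1),$$
which gives the first formula. If $(\tau_*^--\tau_0)/\eps\to+\infty$, the second term in the bracket in (\ref{Z}) tends to $0$. This gives (\ref{exit}). \eop

\pf{Corollary \ref{c2}}
Consider the points $\hat x(u)=X(\tau_*^-)+2\re(u\ee(\tau_*^-))$ for $u$ in a small closed disc about $0$. Then $\zeta(\hat x(u))=u+O(|u|^2)$, and $U(\tau_*^-)$ depends continuously on $u$. The modulus of $e^{P(\tau_0)/\eps}$ tends to $e^{T_0\re\lambda_1(\tau_*^-)}$, which is small for large $T_0$. By Brouwer's theorem the equation
$$\zeta(\hat x(u))=\frac ia\,U(\tau_*^-)\,e^{P(\tau_0)/\eps}$$
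has a solution $u(\eps)$ in the disc. Take $x_0=\hat x(u(\eps))$. Along every subsequence on which $u(\eps)$ converges, $Z(\tau_e)\to0$. Since $\tau_e=\tau_*^++O(\eps)$, Theorem~\ref{t2} gives the claim. \eop

\section{Proofs of lemmas about auxiliary constructions and transformations}

\pf{Lemma \ref{l_loc}}
a) Since $b\ne0$, the set $f(x,\kappa,0)=0$ is an analytic $m$-dimensional manifold near $(X(\tau_c),\dK(\tau_c))$. The matrix $\lambda_1A^{-1}$ is analytic on this manifold, because $\lambda_1$ is simple. The slow vector field multiplied by $\lambda_1$ is $(-\lambda_1A^{-1}f_\kappa g,\lambda_1g)$. It is analytic and equals $(-b\ee,0)\ne0$ at the point in question.

The local first integrals of this field are constant on the slow solution. By continuity, the slow solution lies on the trajectory through this point. If $\sigma$ is the time on that trajectory, then $d\tau/d\sigma=\lambda_1$. At the point in question $d\lambda_1/d\sigma=-b\,\el f_{xx}(\ee,\ee)=-2ab$. This gives a).

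b) We have $h=0$ on $\Gamma_*$ and $h<0$ on $(\tau_*^-,\tau_*^+)$. Hence $h<0$ inside the upper half of $\Omega$. By (\ref{puis}), $P\sim{\rm const}\cdot(\tau-\tau_c)^{3/2}$. So near $\tau_c$ the domain $\Omega$ fills one sector of angle $2\pi/3$ between two arcs on which $h=0$.

By the Cauchy--Riemann equations, $y$ is strictly monotone along the whole of $\Gamma_*$. It is also strictly monotone on the real segment. Thus $P$ is one-to-one on the boundary of the upper half of $\Omega$, and by the argument principle it is conformal inside. The extension to $\Omega_1$ follows from compactness away from $\tau_c$. Near $\tau_c$ it follows from a), since $\lambda_1/|\lambda_1|$ is asymptotically a continuous function of $\arg(\tau-\tau_c)$. The estimates follow from (\ref{puis}).

c) Let $\mathsf P_1,\mathsf P_2,\mathsf P_3$ be the spectral projections for $\lambda_1$, for $\lambda_2$, and for the remaining eigenvalues. Solve Kato's equation $Q'=\sum_j\mathsf P_j'\mathsf P_jQ$ with a basis of the required form at $\tau_*$. This equation preserves the three subspaces and gives $\el\ee'=0$. Near $\tau_c$ it is analytic in the variable $\lambda_1$, and $\lambda_1'=O(r^{-1})$. The estimates follow.

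d) Equations (\ref{first}) give $\dK_1'=G\dK_1+O(r^{-2})$. Since $|\tau-\tau_c|\asymp r^2$, the function $G$ is integrable. This gives the bounds for $\dK_1$, $X_1$ and $\nu$. From $AX'=-f_\kappa g$ we see that $X'-\ee\,\el X'$ is bounded near $\tau_c$. Hence
$$X_1=X'/\lambda_1+O\bigl(r^{-1}\ln(2+1/r)\bigr).$$
Also $\lambda_1'=\el f_{xx}(X',\ee)+O(1)$. So $\nu-\lambda_1'/\lambda_1=O(r^{-1}\ln(2+1/r))$, which is integrable. It depends affinely on the initial value of $\dK_1$. \eop

\pf{Lemma \ref{l_fast}}
At $\hat\tau$ we have $\im(\lambda_j/\lambda_1)<0$ for all $j\ge2$. For $j\ge3$ this is condition C, and for $j=2$ it follows from $\re\lambda_1<0$, $\im\lambda_1<0$. So there is no resonance $\lambda_1=\sum m_j\lambda_j$ with integers $m_j\ge0$, $\sum m_j\ge2$.

By the Poincar\'e--Dulac theorem \cite[Ch.~5]{arn}, near an equilibrium with spectrum in the open left half-plane an analytic change of variables removes all non-resonant terms. The coordinate corresponding to $\lambda_1$ is $\zeta$. It is unique by non-resonance, and the flow extends it to the basin.

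At $\Pi(\hat\tau)$ the equilibrium is hyperbolic. Its unstable manifold is analytic and has the non-resonant eigenvalues $\lambda_1,\bar\lambda_1$. Linearising the flow on this manifold gives existence and uniqueness of $x_{Z_0}$. \eop

\pf{Lemma \ref{l_ric}}
Write $v=-\psi_s/\psi$. Then $\psi_{ss}=s\psi$. We use the standard properties of Airy functions \cite[Ch.~9]{dlmf}. The asymptotic condition selects the solution that is recessive on the ray. So $\psi^\pm$ is proportional to $\Ai(e^{\mp2\pi i/3}s)$, that is, to $\Bi\mp i\Ai$. The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, and hence
$$v^--v^+=\frac{2i}{\pi(\Ai^2+\Bi^2)} .$$
Finally, $\pi(\Ai^2+\Bi^2)=s^{-1/2}e^{\frac43s^{3/2}}(1+O(s^{-3/2}))$ as $s\to+\infty$. \eop

\pf{Lemma \ref{l_tr}}
The estimates of Lemma~\ref{l_loc} hold in a slightly larger domain. By Cauchy's inequality, each differentiation of a coefficient in $\tau$ costs at most a factor $r^{-2}$.

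Put $u=x-X-\eps X_1$. Taylor's formula and (\ref{first}) give
$$\eps u'=(A+\eps A_1)u+(f_\kappa+\eps A_2)k+\cN,\qquad k'=g_xu+g_\kappa k+\cN_0,$$
where $A_1,A_2=O(r^{-2})$. At $u=k=0$ both $\cN$ and $\cN_0$ are $O(\eps^2r^{-4})$. Their Lipschitz constants are $O(\eps^2r^{-4}+|u|+|k|)$ and $O(\eps r^{-2}+|u|+|k|)$, respectively.

Now put $u=Q\xi+Lk$ and $\Lambda={\rm diag}(\lambda_1,\lambda_2,B)$. Since $AL+f_\kappa=0$, we obtain
$$\eps\xi'=(\Lambda+\eps N)\xi+\eps N_0k+Q^{-1}(\cN-\eps L\cN_0),\qquad k'=Gk+g_xQ\xi+\cN_0,$$
where
\begin{align*}
N&=Q^{-1}(A_1Q-Q'-Lg_xQ)=O(r^{-2}),\\
N_0&=Q^{-1}(A_1L+A_2-L'-LG)=O(r^{-3}).
\end{align*}
Since $\el L=-\el f_\kappa/\lambda_1$ and $\el\ee'=0$, the first row of $N$ has the form $(\nu,n_\perp)$. Let $n_0$ be the first row of $N_0$. Write $\xi=(\xi_1,\xi_\perp)$ and $\Lambda_\perp={\rm diag}(\lambda_2,B)$. Define
$$z=\xi_1+\eps q\xi_\perp+\eps q_0k,\qquad q=n_\perp(\lambda_1-\Lambda_\perp)^{-1},\qquad q_0=n_0/\lambda_1 .$$
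Here $q=O(r^{-2})$ and $q_0=O(r^{-4})$. Define $w$ by symmetry, and put $\eta=(\xi_3,\dots,\xi_n)$. This change differs from the identity by $O(\eps r^{-3})$ in the norm $\|\cdot\|$, which gives (\ref{subst}).

In $\eps z'-(\lambda_1+\eps\nu)z$ the linear terms of order $\eps$ cancel. Apart from the contributions of $\cN$ and $\cN_0$, there remains
$$\eps^2\bigl[q'\xi_\perp+q(N\xi+N_0k)_\perp+q_0'k+q_0(Gk+g_xQ\xi)-\nu(q\xi_\perp+q_0k)\bigr].$$
This is $O(\eps^2r^{-4}|\xi|+\eps^2r^{-6}|k|)=O(\eps^2r^{-5})\|V\|$. The terms $\cN$ and $\cN_0$ enter with coefficients $O(1)$ and $O(\eps/r)$, and $|u|+|k|\le C\|V\|$. This gives the first line of (\ref{lip}). The second line is read directly from the equations for $\xi$ and $k$. \eop

\section{Proofs of lemmas about continuation of solutions}

\pf{Lemma \ref{l_lin}}
Write the domain as $\cD[\chi]$; the slopes of $\chi$ are at most $\theta$ in modulus. We estimate $w$, $\eta$ and $k$ along three kinds of paths ending at $\tau$. Here $\ell$ is the length of the part of a path between a point $\sigma$ and a later point $\tau$.

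{\it Paths for $w$} are the trajectories of the unit vector field $d$ proportional to $\bar\lambda_1/|\lambda_1|-\bar\lambda_2/|\lambda_2|$. By D,
$$\re(\lambda_1d)\ge c|\lambda_1|,\qquad \re(\lambda_2d)\le-c .$$
For small $\theta$, the function $h-\chi(y)$ increases along such a path at a rate comparable with $|dP|$. Followed backwards from $\tau$, the path therefore stays in the domain and reaches the real axis, where $|w|=|z|$. Also $\eps\tilde\nu=O(\eps^{1/3})$.

{\it Paths for $\eta$} go from $\tau_l$ along the real axis, and then along a curve $h-\chi(y)={\rm const}$ with $y$ increasing. Every point is reached in this way: followed backwards, such a curve meets the real axis no later than at $y=y(\tau_l)$. On the curve the unit tangent $d$ is $O(\theta)$-close to $-i\bar\lambda_1/|\lambda_1|$. By A and C, the spectrum of $dB$ lies in $\re\lambda\le-c$ on the whole path.

The path has at most two corners. Between them, the derivative of $dB$ along the path is $O(r^{-2})=o(1/\eps)$. So $\eta^*S\eta$, with $S$ defined by $(dB)^*S+S\,dB=-I$, is a Lyapunov function.

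Consequently there is $c_0>0$, independent of small $\theta,\gamma$, such that the propagators of the homogeneous equations for $w$ and $\eta$ along their paths are at most $Ce^{-2c_0\ell/\eps}$.

{\it Paths for $k$} go from $\tau_m$ along the real axis, and then along $y={\rm const}$ with $h$ increasing. Since $h\le\theta|y|$ in the domain, on the second part
\begin{equation}\label{kpath}
|P(\sigma)|\asymp|P(\tau)|+h(\tau)-h(\sigma).
\end{equation}
We have $\int r^{-1}|d\sigma|\le C$ along these paths. So the propagator of $k'=Gk$ is bounded.

We claim that
\begin{align}
M(\sigma)&\le Ce^{c_0\ell/\eps}M(\tau)&&\text{on the paths for $w$ and $\eta$},\label{w1}\\
r(\sigma)M(\sigma)&\le Cr(\tau)M(\tau)&&\text{on the paths for $k$}.\label{w2}
\end{align}
Off the real axis we check each term of each weight. The logarithmic derivative of $r$ is $O(r^{-2})=o(1/\eps)$. The function $h$ increases on the paths for $w$, and it changes at a rate $O(\theta)$ on the paths for $\eta$. The function $\gamma y$ changes at a rate $O(\gamma)$. This gives (\ref{w1}) for small $\theta,\gamma$. Inequality (\ref{w2}) follows from (\ref{kpath}) and $|P|\ge c\eps$.

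On the real axis $M_1\asymp\eps^2$. The weight $M_2$ is comparable to $e^{\max(h,h(\alpha))/\eps}$, which is constant on $[\alpha,\tau_*]$ and non-decreasing afterwards. On $[\tau_s,\tau_*]$ the weight $M_3$ is comparable to its second term. This term decreases at a rate $O(\gamma/\eps)$ up to $\tau_m$ and is then constant. After $\tau_*$ the weight $M_3$ increases. This proves the claim.

Variation of constants and (\ref{w1}) give
$$[w]_M\le C\bigl([z]_M+[F_w]_M\bigr),\qquad [\eta]_M\le C\bigl(|\eta(\tau_l)|/M(\tau_l)+[F_\eta]_M\bigr).$$
By (\ref{w2}), $\int M|d\sigma|\le Cr(\tau)M(\tau)$ along the paths for $k$. Hence
$$[k/r]_M\le C\bigl([z]_M+[w]_M+[\eta]_M+[F_k]_M\bigr).$$
\eop

\medskip
In the remaining proofs, a {\it path for $z$} starts at a given point of the upper boundary of the domain. It follows this boundary up to $y=y(\tau)$ and then descends to $\tau$ along $y={\rm const}$. The starting point will always be the point of the boundary where $h$ is largest. Then $dh\le-c|dP|$ along the path, with $c$ depending on $\theta'$.

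\pf{Lemma \ref{l_pm}}
For a given symmetric analytic $F$, solve (\ref{L}) with $k(\tau_m)=0$ and the following conditions. In $D^-$ we require $z=w=\eta=0$ at the left vertex. In $D^+$ we require $z=w=0$ at the right vertex and $\eta(\alpha)=\eta^-(\alpha)$, which is $O(\eps^2)$ once $V^-$ has been constructed. The system is triangular and the domains are simply connected. So the solution exists and is unique, analytic and symmetric.

Apply (\ref{voc}) along the paths for $z$ from the vertex where $z=0$. Let $\ell$ now be the length from $\sigma$ to $\tau$ in the $P$-plane. Then $(r(\tau)/r(\sigma))^3\le C(1+\ell/\eps)$, and hence
$$\frac{|z(\tau)|}{M_1(\tau)}\le C[F_z/r]_{M_1}\int\Bigl(\frac{r(\tau)}{r(\sigma)}\Bigr)^6e^{-c\ell/\eps}\frac{d\ell}\eps\le C[F_z/r]_{M_1}.$$
Together with Lemma~\ref{l_lin}, this bounds $[V]_{M_1}$ with a constant independent of $R_0$.

Consider the map that sends $V$ to the solution with $F=\cR(V)$. The image of $0$ has norm at most $C$. On the ball $[V]_{M_1}\le2C$, by (\ref{lip}), the Lipschitz constant of the map is
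$$O\bigl(\sup(\eps r^{-3}+\eps^2r^{-6})\bigr)=O(1/R_0).$$
For large $R_0$ the map is a contraction of this ball, and its fixed point is $V^\pm$. Integrating the equation for $k$ once more and using (\ref{kpath}), we get
$$|k^\pm|\le C\int M_1|d\sigma|\le C\eps^2\Bigl(1+\int|P|^{-2}|dP|\Bigr)\le C\eps^2r^{-3}.$$
\eop

\pf{Lemma \ref{l_split}}
{\it Step 1. Transport of the difference.} The difference $\Delta=V^--V^+$ solves (\ref{L}) in $D$, with $\Delta_\eta(\alpha)=0$ and $\Delta_k(\tau_m)=0$. By (\ref{lip}),
$$|F_z|\le C\eps^2r^{-5}\|\Delta\|,\qquad |F_w|+|F_\eta|+|F_k|\le CR_0^{-1}\|\Delta\|.$$
For a fixed $R\ge R_0$, let $\tau_R$ be the point where $P=-R\eps$. Let $D_R\subset D$ be the domain defined like $D$ with $R$ in place of $R_0$.

Use the paths for $z$ in $D_R$ from $\tau_R$. On them $|P|\ge R\eps+c\ell$, where $\ell$ is the length from $\tau_R$ in the $P$-plane. The ratio $M_2/|\cE|\asymp1+r^{-2}e^{(h(\alpha)-h)/\eps}$ is non-decreasing along them up to a bounded factor. So (\ref{voc}) gives, for $\tau\in D_R$,
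\begin{equation}\label{transp}
\Bigl|\Delta_z(\tau)-\frac{\Delta_z(\tau_R)}{\cE(\tau_R)}\cE(\tau)\Bigr|
\le C[\Delta]_{M_2}M_2(\tau)\int\frac{\eps|dP|}{|P|^2}\le\frac CR[\Delta]_{M_2}M_2(\tau).
\end{equation}
Take $R=R_0$. At $\tau_{R_0}$ we have $\Delta_z=O(\eps^{1/3})$ and $|\cE|\ge c(R_0)\eps^{1/3}$. Lemma~\ref{l_lin} yields
$$[\Delta]_{M_2}\le C(R_0)+CR_0^{-1}[\Delta]_{M_2}.$$
We now fix a large $R_0$ and obtain $[\Delta]_{M_2}\le C$.

\medskip
{\it Step 2. The limit near $\tau_c$.} Put $s=p(\tau-\tau_c)/\eps^{2/3}$, where $p^3=-ab$. Choose the cube root so that $\Omega$ is tangent at $\tau_c$ to the sector $|\arg s|\le\pi/3$. This is possible by (\ref{puis}). Since $h<0$ in that sector, on compact sets of $s$ we have
\begin{equation}\label{inner}
\lambda_1=-2p\,\eps^{1/3}\bigl(\sqrt s+o(1)\bigr),\qquad P/\eps=-\tfrac43s^{3/2}+o(1).
\end{equation}
In this variable $D^\pm$ tend to domains whose interiors contain the real points with $\frac43s^{3/2}>R_0$. Since $y/\eps\to\frac43\im s^{3/2}$, these interiors also contain the far part of a ray with $\pm\arg s$ slightly greater than $\pi/3$.

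Let $(x^\pm,\kappa^\pm)$ be the solutions $V^\pm$ in the original variables. Put $u^\pm=(x^\pm-X(\tau_c))/\eps^{1/3}$. In this step $\ee,\el,A,g$ and the derivatives of $f$ are taken at $\tau_c$. Lemmas~\ref{l_loc} and~\ref{l_pm} give, on compact subsets of the limiting domains,
\begin{gather*}
u^\pm=-\frac pa\sqrt s\,\ee+O(1/|s|)+o(1),\\
\kappa^\pm=\dK(\tau_c)+\eps^{2/3}gs/p+O(\eps|\ln\eps|).
\end{gather*}
The constant in $O(1/|s|)$ does not depend on the compact set. The equation for $x$ becomes
$$p\,\frac{du^\pm}{ds}=\eps^{-1/3}Au^\pm+\tfrac12f_{xx}(u^\pm,u^\pm)+f_\kappa g\,s/p+o(1).$$
By Montel's theorem, subsequences of $u^\pm$ converge locally uniformly together with their derivatives. Any limit lies in the kernel of $A$, so it has the form $(p/a)v^\pm\ee$. Applying $\el$ to the equation gives $dv^\pm/ds=(v^\pm)^2-s$. Moreover, $v^\pm=-\sqrt s+O(1/|s|)$. So the limits are the solutions in Lemma~\ref{l_ric}.

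By that lemma and (\ref{inner}), at $\tau_R$ with $R>R_0$ large and fixed,
$$\el(x^--x^+)=-\frac ia\,\lambda_1e^{P/\eps}\bigl(1+O(1/R)+o(1)\bigr).$$

\medskip
{\it Step 3. Matching.} At $\tau_R$ we have $U/\lambda_1\to1$, $M_2\asymp|\cE|$ and $L\Delta_k=O(\eps^{2/3})$. So (\ref{subst}) and Step~1 give
$$\Delta_z=\el(x^--x^+)+\bigl(O(1/R)+o(1)\bigr)\cE .$$
Hence $\Delta_z(\tau_R)/\cE(\tau_R)=-i/a+O(1/R)+o(1)$. For small $\eps$ the segment $[\alpha+c,\beta-c]$ lies in $D_R$. By (\ref{transp}), on this segment
$$\limsup_{\eps\to0}\ \sup\frac{|\Delta_z+i\cE/a|}{M_2}\le\frac CR .$$
The left-hand side does not depend on $R$, so it is zero. \eop

\pf{Lemma \ref{l_init}}
{\it Step 1. Continuation.} In $D_s$ we have $r\asymp1$ and $V^-=O(\eps^2)$. Use the paths for $z$ from $\tau_s$. The ratio $M_3e^{-(h-h_s)/\eps}$ lies between $1$ and $2$ on the upper boundary and increases on the descending part.

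We also have $\int M_3|d\sigma|\le C\eps$ along these paths. This is clear on the boundary, and for the first term of $M_3$ on the descending part. The second term is at most $e^{-\theta'(y-y_s)/\eps}$, and the descending part has length $O(y-y_s)$. So (\ref{voc}) shows that
\begin{equation}\label{z3}
|F_z|\le J(\eps^2+\varrho M_3)M_3\quad\Longrightarrow\quad[z]_{M_3}\le C|z(\tau_s)|+CJ(\eps+\varrho).
\end{equation}

We look for a symmetric solution $\Delta$ of (\ref{L}) in $D_s$ with $F=\cR(V^-+\Delta)-\cR(V^-)$. We require that $\Delta_k(\tau_m)=0$, and that the other components at $\tau_s$ equal those of $V-V^-$. These values are $O(\varrho)$. By (\ref{lip}), (\ref{z3}) and Lemma~\ref{l_lin}, the corresponding map has Lipschitz constant $O(\eps+\varrho)$ on a ball $[\Delta]_{M_3}\le C\varrho$. For small $\varrho$ it is a contraction of such a ball, and so it has a fixed point.

On $[\tau_s,\tau_m]$ both $V^-+\Delta$ and $V$ are solutions of size $O(\varrho)$. Let $m_1$ be the supremum of the difference of their components $(z,w,\eta)$, and let $m_2$ be that of their components $k$. The first difference vanishes at $\tau_s$ and the second at $\tau_m$. All eigenvalues have real parts at most $-c$ on this segment. So (\ref{L}) and (\ref{lip}) give
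$$m_1\le C(\eps+\varrho)(m_1+m_2),\qquad m_2\le Cm_1+C(\eps+\varrho)m_2 .$$
Hence $m_1=m_2=0$, and $V^-+\Delta$ is the continuation of $V$.

\medskip
{\it Step 2. The amplitude.} Put $W=\Delta_z\,\cE(\tau_s)/\cE$. Let $\tau^T$ be the point of the upper boundary with $y=y_s+\eps T$, where $T$ is fixed. On this boundary $M_3\asymp|\cE/\cE(\tau_s)|\asymp e^{-\theta'(y-y_s)/\eps}$. By (\ref{lip}) and (\ref{voc}),
$$|W(\beta_s)-W(\tau^T)|\le C\bigl(\eps+e^{-\theta'T}\bigr).$$
As $\eps\to0$, the ratio $(\tau^T-\tau_s)/\eps$ tends to a complex number $t$. With $\lambda_1$ taken at $\hat\tau_s$, we have $|e^{\lambda_1t}|=e^{-\theta'T}$ and $\cE(\tau^T)/\cE(\tau_s)\to e^{\lambda_1t}$.

Between $\tau_s$ and $\tau^T$ we have $\kappa-\dK=O(\eps)$. There $x$ converges to the complex trajectory of the fast system through $x_s$. This trajectory stays in the domain of $\zeta$ if $\varrho$ is small. Therefore, at $\tau^T$,
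\begin{align*}
\Delta_z=\el(x-X)+o(1)&=\zeta(x)+O(e^{-2\theta'T})+o(1)\\
&=e^{\lambda_1t}\zeta(x_s)+O(e^{-2\theta'T})+o(1).
\end{align*}
It follows that $\limsup|W(\beta_s)-\zeta(x_s)|\le Ce^{-\theta'T}$. Let $T\to\infty$. \eop

\section{Appendix. Condition C cannot be dropped}

Berglund and Kunz \cite{bk} observed that a linear interaction with another mode can shorten the delay. In the following example the cause is a nonlinear resonance, and $\lambda_1,\lambda_2$ stay away from all other eigenvalues. Let $\lambda_1,\Psi$ be as for (\ref{model}), and put $\lambda_0=\lambda_1(-1)$. Consider the following system in $\mathbb C^3=\mathbb R^6$:
\begin{equation}\label{cex}
\eps z'=z^2+1+i\tau+\eta_+\eta_-,\qquad \eps\eta_\pm'=(\lambda_0/2\pm10i)\,\eta_\pm .
\end{equation}

\begin{prop}
System (\ref{cex}) satisfies A, B, D and E, but Theorem~\ref{t1}a) fails for it.
\end{prop}

\noindent{\bf Proof.}
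The new eigenvalues are constant, have negative real parts, and exceed $8$ in modulus. In $\Omega$ we have $|\lambda_{1,2}|\le2\sqrt2$. So A, B, D and E hold as they do for (\ref{model}).

Take $\tau_0=-\sqrt3-\delta$ and $\tau_1=\sqrt3-\delta$ with a small $\delta>0$. Consider two solutions $z,\tilde z$, both equal to $X(\tau_0)$ at $\tau_0$. For the first take $\eta_\pm(\tau_0)=\varrho$, with any small fixed $\varrho>0$. For the second take $\eta_\pm=0$. Their difference satisfies a linear equation, which gives
$$z(\tau_1)-\tilde z(\tau_1)=\frac{\varrho^2}\eps\int_{\tau_0}^{\tau_1}e^{S(\sigma)/\eps}J(\sigma)\,d\sigma,$$
where
$$S(\sigma)=\Psi(\tau_1)-\Psi(\sigma)+\lambda_0(\sigma-\tau_0),\qquad J(\sigma)=\exp\frac1\eps\int_\sigma^{\tau_1}(z+\tilde z-\lambda_1)\,d\tau .$$
Suppose that Theorem~\ref{t1}a) holds for both solutions. Then $z+\tilde z-\lambda_1=O(\eps)$ after the initial layer, and by (\ref{TV}) it is bounded in the layer. So $|J|\le\eps^{-C}$ everywhere. Near $\sigma=-1$ we have $|J|\asymp1$ and $J'=O(1)$.

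The function $\re\Psi$ is strictly convex on the real axis, and $S'(-1)=0$. So $\re S$ has a unique non-degenerate maximum at $\sigma=-1$. Laplace's method gives
$$|z(\tau_1)-\tilde z(\tau_1)|\asymp\eps^{-1/2}e^{\re S(-1)/\eps}.$$
For $\delta=0$, the number $\re S(-1)$ is the height of the graph of $\re\Psi$ at $-\sqrt3$ above its tangent at $-1$. It is positive, and it remains positive for small $\delta$. So the difference is exponentially large, which is a contradiction. \eop

\end{document}
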